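\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark-final}{Final remark}

\DeclareMathOperator{\Iso}{Iso}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Renormings of the Hilbert space]{On renormings of the Hilbert space which are convex-transitive up to an arbitrarily small error}
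\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isometric part of Mazur's rotation problem would have a negative answer if there were a non-Euclidean equivalent norm on $\ell_2$ for which the orbit of every unit vector under the isometry group is weakly dense in the unit ball. We show that this can be achieved up to any prescribed error. For every $\eps>0$ there are equivalent norms on $\ell_2$, as far from the Euclidean ones as we wish, for which the weak closure of every such orbit contains the ball of radius $1-\eps$. In fact, every separable space isomorphic to a Hilbert space is isometric to a one-complemented subspace of such a renorming. The main tool is a completion theorem: every family of Euclidean norms which are pairwise equivalent with a given constant extends, canonically and with the same constant, to a family of ``constant width''. The case $\eps=0$ remains open.
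\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and let $\Iso(X)$ be its group of linear surjective isometries. The norm of $X$ is \emph{transitive} if the orbit of every unit vector under $\Iso(X)$ is the whole unit sphere, \emph{almost transitive} if every such orbit is dense in the sphere, and \emph{convex-transitive} if the closed convex hull of every such orbit is the unit ball. It is convenient to have a quantitative version. For $0<\lambda\leq 1$, we call $X$ \emph{weakly $\lambda$-transitive} if
$$
\lambda B_X\subseteq \overline{\{Ty\colon T\in\Iso(X)\}}^{\,w}\qquad\text{for every } y\in S_X,
$$
where the closure is taken in the weak topology. In that case the closed convex hull of every orbit contains $\lambda B_X$ as well.

Mazur's rotation problem \cite{Banach} asks whether a separable Banach space with transitive norm must be a Hilbert space. It is customary to split it into an isomorphic and an isometric part. The isometric part reads as follows: \emph{is every transitive equivalent norm on a Hilbert space Euclidean?} See \cite[Problem~1.2]{CFR} and \cite[Question~2]{Cabello}. Separability is not assumed here. Ultrapowers of almost transitive spaces are transitive, so a non-Euclidean almost transitive renorming of $\ell_2$ would give a negative answer. For renormings of $\ell_2$, almost transitivity, convex-transitivity and weak $1$-transitivity are the same property (see Proposition~\ref{prop:threshold}). The surveys \cite{BR,CFR} describe the history of the problem. Much of the work on it has aimed at positive answers under additional hypotheses, among them the micro-transitivity and uniform micro-semitransitivity studied in \cite{CDKKLM}; see also \cite{Cabello}. Obstructions to almost transitive renormings can be found in \cite{DR} and in the recent paper \cite{Wu}. There it is shown, in particular, that an asymptotically Hilbertian space with a convex-transitive norm is isomorphic to a Hilbert space, which leads back to the isometric problem.

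The classical positive answers come from averaging. Suppose that $X$ is isomorphic to a Hilbert space and that $\Iso(X)$ preserves an equivalent Euclidean norm. This happens if $X$ is finite-dimensional, or if the group is amenable \cite{Dixmier}. If the closed convex hull of every orbit contains $\lambda B_X$, then the Banach--Mazur distance from $X$ to a Hilbert space satisfies
\begin{equation}\label{eq:stable}
d(X)\leq 1/\lambda
\end{equation}
(Remark~\ref{rem:stable}). So in those cases a norm which is nearly convex-transitive is nearly Euclidean. A counterexample to the isometric problem therefore needs a bounded group which is not unitarizable, and Ferenczi and Rosendal \cite{FR} studied such groups with this in mind. However, to our knowledge no renorming of $\ell_2$ violating \eqref{eq:stable} was known. In the other direction, Lusky \cite{Lusky} proved that every separable Banach space is one-complemented in a separable almost transitive space, but his construction does not stay within the spaces isomorphic to $\ell_2$.

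We prove that \eqref{eq:stable} fails for every $\lambda<1$, and that no other bound can replace it. Given $\eps>0$, every separable space isomorphic to a Hilbert space is isometric to a one-complemented subspace of a weakly $(1-\eps)$-transitive renorming of $\ell_2$ (Theorem~\ref{thm:main}). This is Lusky's theorem within the isomorphism class of $\ell_2$, up to $\eps$. Moreover, for every $d>4$ there is a weakly $(1-4/d)$-transitive renorming $X$ of $\ell_2$ with $d/9\leq d(X)\leq d$ (Corollary~\ref{cor:quantitative}). Thus these examples come closer to convex-transitivity as they move away from the Euclidean norms. We do not reach $\eps=0$, so the isometric problem itself is not solved here. What our results show is that a positive answer could not be stable: convex-transitivity up to $\eps$ puts no restriction at all on the finite-dimensional subspaces of a renorming of $\ell_2$.

As in Lusky's theorem, isometries are added in countably many steps, each of which enlarges the space. The difficulty is to keep the distance to a Hilbert space bounded, since the loss of any fixed factor at each step is fatal. We find a property, which we call \emph{constant width}, that can be carried through every step with no loss at all. Two results are needed. The first is a completion theorem for families of ellipsoids (Theorem~\ref{thm:completion}). The second is an inequality for quadratic forms indexed by the vertices of a tree (Proposition~\ref{prop:step}).

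Some of the ingredients have well-known relatives. Tangent ellipsoids were used in connection with Mazur's problem by Cabello S\'anchez \cite{Cabello}. Step~1 in the proof of the completion theorem adapts the argument which shows that convex envelopes preserve semiconcavity \cite{KK}, and the theorem can be seen as a version of Ilmanen's insertion lemma \cite{Bernard} for families of quadratic forms. The idea of obtaining a bounded group from Euclidean norms that depend on the choice of a root in a tree goes back to Pytlik and Szwarc \cite{PS}.

\subsection*{Notation and terminology}
All spaces are real, and $B_X$, $S_X$ and $X^*$ denote the closed unit ball, the unit sphere and the dual of $X$. A \emph{form} is a continuous quadratic form $q$, and $q(\cdot,\cdot)$ is its symmetric bilinear form. Inequalities between functions are pointwise. A form is \emph{positive} if $q\geq0$, and \emph{Euclidean} if $\sqrt q$ is an equivalent norm. By the Cauchy--Schwarz inequality, a positive form which vanishes at $u$ satisfies $q(u,\cdot)=0$, and so $q(x+tu)=q(x)$ for all $x$ and $t$. A function $f$ is \emph{$2$-homogeneous} if $f(tx)=t^2f(x)$ for all real $t$.

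For $K\geq1$ we put
$$
\Q_K(X)=\bigl\{q\text{ form on }X\colon\ K^{-1}\|\cdot\|^2\leq q\leq\|\cdot\|^2\bigr\}.
$$
This set is convex, equicontinuous on bounded sets, and compact for the topology of pointwise convergence. It is nonempty if and only if $d(X)^2\leq K$, where $d(X)$ is the Banach--Mazur distance from $X$ to a Hilbert space. The free group on countably infinitely many generators is denoted by $\F_\infty$.

\section{Norms of constant width and their isometries}

In this section we introduce norms of constant width, show how to produce them from families of ellipsoids, and use them to add isometries to a space without increasing the relevant constant.

\subsection{Constant width}

\begin{definition}\label{def:cw}
A Banach space $X$ (or its norm) has \emph{constant width} $K$ if for every $x\in X$ there are $q^+,q^-\in\Q_K(X)$ such that
$$
q^+(x)=\|x\|^2\qquad\text{and}\qquad q^-(x)=K^{-1}\|x\|^2 .
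$$
\end{definition}

The name reflects the fact that, for every $x\neq0$, the set $\{\log q(x)\colon q\in\Q_K(X)\}$ is an interval of the same length $\log K$. Such a space has $d(X)\leq\sqrt K$. A Hilbert space has constant width $K$ for every $K\geq1$.

The two forms in the definition are unrelated. The next lemma replaces them by a single form, at the price of an error along the direction of the given vector only.

\begin{lemma}\label{lem:tangent}
Let $X$ have constant width $K$, let $u\in S_X$ and let $0<\beta<1$. There are $\varphi\in S_{X^*}$ with $\varphi(u)=1$ and a positive form $r$ with $r(u)=0$ such that
\begin{equation}\label{eq:tangent}
(1-\beta)\varphi^2+r\ \leq\ \|\cdot\|^2\ \leq\ \beta^{-1}\varphi^2+Kr .
\end{equation}
\end{lemma}

\begin{proof}
Let $q^\pm$ be given by Definition~\ref{def:cw} at $u$. The form $Kq^--q^+$ is positive and vanishes at $u$, so $\varphi:=q^+(u,\cdot)=Kq^-(u,\cdot)$. We have $\varphi(u)=1$. By the Cauchy--Schwarz inequality, the forms
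$$
r^+=q^+-\varphi^2\qquad\text{and}\qquad r^-=q^--K^{-1}\varphi^2
$$
are positive; in particular $\|\varphi\|=1$. Both forms vanish at $u$. Put $r=(1-\beta)r^++\beta r^-$. Then
$$
(1-\beta)\varphi^2+r\leq(1-\beta)q^++\beta q^-\leq\|\cdot\|^2 .
$$
For the other inequality, write $x=tu+w$ with $\varphi(w)=0$. By convexity,
\begin{align*}
\|x\|^2&\leq\beta\|\beta^{-1}tu+w\|^2+(1-\beta)\|w\|^2\\
&\leq\beta Kq^-(\beta^{-1}tu+w)+(1-\beta)Kq^+(w)=\beta^{-1}t^2+Kr(x).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:union}
If $X$ is the closure of the union of an increasing sequence of subspaces $X_n$ of constant width $K$, then $X$ has constant width $K$.
\end{lemma}

\begin{proof}
Let $x\in X_n$. For $m\geq n$ choose $q_m^\pm\in\Q_K(X_m)$ as in Definition~\ref{def:cw}. Their pointwise limits along a free ultrafilter are defined on $\bigcup_mX_m$ and extend to elements of $\Q_K(X)$ with the required values at $x$. Since $\Q_K(X)$ is compact and equicontinuous on bounded sets, the set of points at which such forms exist is closed. Hence it is all of $X$.
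\end{proof}

\subsection{The completion theorem}

In a normed space, a set need not be contained in a set of constant width of the same diameter \cite{Eggleston}. For families of ellipsoids, with width understood as above, this is always possible.

\begin{theorem}\label{thm:completion}
Let $H$ be a Hilbert space, let $K\geq1$, and let $\Q$ be a nonempty family of Euclidean forms on $H$ such that
$$
q\leq Kq'\qquad(q,q'\in\Q).
$$
Then there is an equivalent norm $\|\cdot\|$ on $H$ of constant width $K$ such that
$$
q\leq\|\cdot\|^2\leq Kq\qquad(q\in\Q).
$$
Moreover, this norm is invariant under every automorphism $T$ of $H$ for which $\{q\circ T\colon q\in\Q\}=\Q$.
\end{theorem}

The proof passes back and forth between forms and polynomials of degree two. By a \emph{polynomial with quadratic part $q$} we mean a function $q+\ell+\alpha$, where $q$ is a form, $\ell\in H^*$ and $\alpha\in\R$.

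\begin{lemma}\label{lem:homog}
Let $f\colon H\longrightarrow\R$ be $2$-homogeneous and let $p$ be a polynomial with quadratic part $q$.
\begin{enumerate}
\item[(a)] If $p\leq f$, there is $\psi\in H^*$ such that $p\leq q+\psi^2\leq f$.
\item[(b)] If $p\geq f$, there is $\psi\in H^*$ such that $p\geq q-\psi^2\geq f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=q+\ell+\alpha$ and suppose that $p\leq f$. Then $\alpha=p(0)\leq0$. Evaluating at $y/s$ and multiplying by $s^2$, we get
$$
q(y)+s\ell(y)+s^2\alpha\leq f(y)\qquad(y\in H)
$$
for all $s\neq0$, and hence for all $s\in\R$. If $\alpha=0$, this forces $\ell=0$, and we take $\psi=0$. If $\alpha<0$, the maximum over $s$ of the left-hand side is $q(y)+\ell(y)^2/(4|\alpha|)$, and we take $\psi=\ell/(2\sqrt{|\alpha|})$. This proves (a), and (b) follows by changing signs.
\end{proof}

We shall also use Ky Fan's minimax theorem \cite{Fan} in the following form. Let $C$ be a compact convex subset of a Hausdorff topological vector space, let $D$ be a convex set, and let $\Phi\colon C\times D\longrightarrow\R$ be affine in each variable and continuous in the first one. Then $\max_C\inf_D\Phi=\inf_D\max_C\Phi$.

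\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Let $\CC$ be the closed convex hull of $\Q$ for the topology of pointwise convergence. It is a compact convex set of Euclidean forms, and $q\leq Kq'$ for all $q,q'\in\CC$. Put
$$
M=\inf_{q\in\CC}Kq,\qquad\A=\{q+\psi^2\colon q\in\CC,\ \psi\in H^*,\ q+\psi^2\leq M\}.
$$
The function $M$ is $2$-homogeneous and $\CC\subseteq\A$. The functionals $\psi$ which occur in $\A$ form a bounded set, so $\A$ is compact for pointwise convergence. Define
$$
F(x)=\max_{a\in\A}a(x),\qquad\|x\|=\sqrt{F(x)}.
$$
Then $q\leq F\leq Kq$ for all $q\in\CC$. Being a supremum of Euclidean norms, $\|\cdot\|$ is a norm, and it is equivalent to that of $H$. An automorphism which preserves $\Q$ preserves $\CC$, $M$ and $\A$, and so it preserves $F$.

Fix $x\in H$. If $q^+=q+\psi^2\in\A$ attains the maximum at $x$, then $F/K\leq q\leq q^+\leq F$ and $q^+(x)=F(x)$. It remains to find $q^-$.
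\smallskip

\noindent\emph{Step 1.} If $h_1,\dots,h_n\in H$ and $\mu_1,\dots,\mu_n\geq0$ satisfy $\sum_i\mu_i=1$ and $\sum_i\mu_ih_i=0$, then
\begin{equation}\label{eq:average}
\sum_i\mu_iF(x+h_i)\leq F(x)+K\max_{q\in\CC}\sum_i\mu_iq(h_i).
\end{equation}

Denote the maximum on the right by $m$. Choose $q_i+\psi_i^2\in\A$ attaining $F$ at $x+h_i$, and put
$$
s_i=\psi_i(x+h_i),\qquad p_i=q_i+2s_i\psi_i-s_i^2 .
$$
Then $p_i\leq q_i+\psi_i^2\leq M$ and $p_i(x+h_i)=F(x+h_i)$. Consider the polynomial
$$
p(y)=\sum_i\mu_ip_i(y+h_i)-Km,
$$
whose quadratic part $\sum_i\mu_iq_i$ belongs to $\CC$. For every $q\in\CC$, using $\sum_i\mu_ih_i=0$,
$$
p(y)\leq K\sum_i\mu_iq(y+h_i)-Km=Kq(y)+K\sum_i\mu_iq(h_i)-Km\leq Kq(y).
$$
So $p\leq M$. By Lemma~\ref{lem:homog}.a, $p$ is dominated by an element of $\A$. Therefore $p(x)\leq F(x)$, which is \eqref{eq:average}.
\smallskip

\noindent\emph{Step 2.} There are $q\in\CC$ and $\ell\in H^*$ such that
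\begin{equation}\label{eq:upper}
F(x+h)\leq F(x)+\ell(h)+Kq(h)\qquad(h\in H).
\end{equation}

Let $D$ be the convex set of finitely supported probability measures on $H$ with barycenter $0$. For $q\in\CC$ and $\mu\in D$ put
$$
\Phi(q,\mu)=F(x)+\int\bigl(Kq(h)-F(x+h)\bigr)\,d\mu(h).
$$
By Step~1 and the minimax theorem, there is a single $q\in\CC$ such that $\Phi(q,\mu)\geq0$ for all $\mu\in D$. Let $\ell$ be a subgradient at $x$ of the continuous convex function $F$. Given $h\in H$ and $0<\tau<1$, take the measure with mass $\tau$ at $h$ and mass $1-\tau$ at $h'=-\tau h/(1-\tau)$. Since $F(x+h')\geq F(x)+\ell(h')$, we obtain
$$
\tau\bigl(F(x+h)-F(x)-\ell(h)\bigr)\leq\frac{\tau}{1-\tau}\,Kq(h).
$$
Dividing by $\tau$ and letting $\tau\to0$ gives \eqref{eq:upper}.
\smallskip

To finish, consider the polynomial $p(y)=F(x)+\ell(y-x)+Kq(y-x)$. It has quadratic part $Kq$, it dominates $F$, and $p(x)=F(x)$. Lemma~\ref{lem:homog}.b gives $\psi\in H^*$ such that $F\leq Kq-\psi^2\leq p$. The form $q^-=q-\psi^2/K$ then satisfies $F/K\leq q^-\leq q\leq F$ and $q^-(x)=F(x)/K$.
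\end{proof}

As a first application, norms of constant width are dense among the renormings of a Hilbert space.

\begin{corollary}\label{cor:approx}
Let $(E,\|\cdot\|)$ be isomorphic to a Hilbert space, let $0<\eta\leq1$ and let $K\geq10\,d(E)^2/\eta$. There is an $\Iso(E)$-invariant norm $|\cdot|$ on $E$ of constant width $K$ such that
$$
\|\cdot\|\leq|\cdot|\leq(1+\eta)\|\cdot\|.
$$
\end{corollary}

\begin{proof}
Write $D=d(E)$ and fix $q_0\in\Q_{D^2}(E)$. Let $|\cdot|$ be the norm which Theorem~\ref{thm:completion} associates with the $\Iso(E)$-invariant family $\Q=(1+\eta)\Q_K(E)$. Take $x\in S_E$ and $\varphi\in S_{E^*}$ with $\varphi(x)=1$.

The form $\varphi^2+\eta q_0$ lies between $\eta D^{-2}\|\cdot\|^2$ and $(1+\eta)\|\cdot\|^2$, so it belongs to $\Q$. Hence $|x|\geq1$. Next, put
$$
U(y)=(1+\eta)\varphi(y)^2+(1+\eta^{-1})D^2q_0\bigl(y-\varphi(y)x\bigr).
$$
From $\|y\|\leq|\varphi(y)|+\|y-\varphi(y)x\|$ we get $\|y\|^2\leq U(y)$. Also, $U(y)\leq(2+8D^2/\eta)\|y\|^2\leq K\|y\|^2$. Thus $(1+\eta)U/K\in\Q$, and $|x|^2\leq(1+\eta)U(x)=(1+\eta)^2$.
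\end{proof}

\subsection{Adding isometries}

We now come to the inductive step. The constant $K$ is the same in the hypothesis and in the conclusion.

\begin{proposition}\label{prop:step}
Let $K>16$ and $0<c\leq1-4/\sqrt K$. Let $X\neq\{0\}$ be a separable Banach space of constant width $K$, on which a countable group $G$ acts by linear isometries. Then there are
\begin{itemize}
\item a separable infinite-dimensional Banach space $X'$ of constant width $K$ which contains $X$ isometrically,
\item a norm-one projection $P$ from $X'$ onto $X$, and
\item an action of the free product $\Gamma=G*\F_\infty$ on $X'$ by linear isometries, extending the action of $G$ on $X$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(a)] For all $x,y\in S_X$, the vector $cx$ belongs to the weak closure of $\Gamma y$.
\item[(b)] $\|P\gamma x\|\leq c\|x\|$ for all $x\in X$ and $\gamma\in\Gamma\setminus G$.
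\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta=2/\sqrt K$, so that
$$
0<\delta<\tfrac12,\qquad K=4/\delta^2,\qquad c\leq1-2\delta .
$$
Fix a sequence $(x_i,y_i)_{i\in\N}$ all of whose tails are dense in $S_X\times S_X$, and let $(t_i)_{i\in\N}$ be free generators of $\F_\infty$.
\smallskip

\noindent\emph{Step 1. The tree.}
Consider the graph with vertex set $\Gamma/G$ which has, for each $(\gamma,i)\in\Gamma\times\N$, an edge joining $\gamma G$ to $\gamma t_iG$. It is the Bass--Serre tree of $\Gamma$ viewed as an iterated HNN extension of $G$ over trivial subgroups \cite{Serre}. Each edge $(\gamma,i)$ gives two \emph{arrows}: a \emph{positive} one from $\gamma G$ to $\gamma t_iG$, and a \emph{negative} one in the opposite direction. We write $\bar e$ for the arrow opposite to $e$. The group $\Gamma$ acts freely on the arrows and preserves their signs.

Let $V=\R[\Gamma]\otimes_{\R[G]}X$ be the algebraic induced representation. Thus
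$$
V=\bigoplus_{v\in\Gamma/G}X_v,\qquad X_{\gamma G}=\gamma X,
$$
and each $X_v$ is normed by $\|\gamma x\|=\|x\|$. We identify $X$ with the summand at the vertex $G$.

To an arrow $e$ with origin $v$, coming from the edge $(\gamma,i)$, we attach a unit vector $u_e\in X_v$ and three numbers, as follows:
$$
\begin{array}{c|cccc}
 & u_e & \beta_e & \lambda_e & c_e\\ \hline
e\text{ positive} & \gamma x_i & 1-\delta & \delta/2 & c\\
e\text{ negative} & \gamma t_iy_i & \delta & \delta & 0
\end{array}
$$
Let $\varphi_e$ and $r_e$ be a functional and a form on $X_v$ given by Lemma~\ref{lem:tangent} for $u_e$ and $\beta_e$. We choose them for one arrow in each $\Gamma$-orbit and transport them by $\Gamma$, which is possible because the action on arrows is free. Put
$$
s_e=r_e+\lambda_e\varphi_e^2 .
$$
By \eqref{eq:tangent}, this is a Euclidean form on $X_v$. Finally, if $e$ goes from $v$ to $w$, define
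$$
R_e\colon X_w\longrightarrow X_v,\qquad R_ez=c_e\,\varphi_{\bar e}(z)\,u_e .
$$
Note that $\|R_e\|\leq c$.
\smallskip

\noindent\emph{Step 2. The rooted forms.}
Fix a vertex $o$, the \emph{root}. For $v\neq o$, let $e_o(v)$ be the arrow with origin $v$ which points towards $o$. For $\xi=(\xi_v)\in V$, define $A^o_v\xi\in X_v$ by
\begin{equation}\label{eq:flow}
A^o_v\xi=\xi_v+\sum_eR_eA^o_{w(e)}\xi ,
\end{equation}
where $e$ runs over the arrows with origin $v$ which point away from $o$, and $w(e)$ is the end of $e$. Here we set $A_v^o\xi=0$ unless $v$ lies on a path from $o$ to a vertex in the support of $\xi$. There are finitely many such vertices, so \eqref{eq:flow} is a finite recursion, and each $A^o_v$ is linear. For $q\in\Q_K(X_o)$, put
$$
Q_{o,q}(\xi)=q(A^o_o\xi)+\sum_{v\neq o}s_{e_o(v)}(A^o_v\xi).
$$
This quadratic form is positive definite on $V$, because $A^o_v\xi=\xi_v$ at a vertex of the support of $\xi$ which is farthest from $o$. The family of all the forms $Q_{o,q}$ is invariant under $\Gamma$.
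\smallskip

\noindent\emph{Step 3. For all vertices $o,o'$ and all $q\in\Q_K(X_o)$, $q'\in\Q_K(X_{o'})$, we have}
\begin{equation}\label{eq:key}
Q_{o,q}\leq K\,Q_{o',q'} .
\end{equation}

If $o=o'$, this follows from $q\leq Kq'$. Otherwise, let $o=v_0,v_1,\dots,v_n=o'$ be the path from $o$ to $o'$, and let $e_j$ be the arrow from $v_{j-1}$ to $v_j$. Fix $\xi\in V$. At a vertex $v$ outside the path we have $e_o(v)=e_{o'}(v)$ and $A^o_v\xi=A_v^{o'}\xi$, so $v$ contributes the same nonnegative term to both forms. Writing $a_j=A^o_{v_j}\xi$ and $b_j=A^{o'}_{v_j}\xi$, it is therefore enough to prove that
\begin{equation}\label{eq:path}
q(a_0)+\sum_{j=1}^ns_{\bar e_j}(a_j)\ \leq\ Kq'(b_n)+K\sum_{j=1}^ns_{e_j}(b_{j-1}).
\end{equation}
For $1\leq j\leq n$ put
$$
\sigma_j=\varphi_{e_j}(b_{j-1}),\qquad\tau_j=\varphi_{\bar e_j}(a_j).
$$
Let $\zeta_j\in X_{v_j}$ be the sum of $\xi_{v_j}$ and of the terms in \eqref{eq:flow} which come from the neighbours of $v_j$ outside the path. It is the same for both roots, and
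$$
a_j=\zeta_j+c_{e_{j+1}}\tau_{j+1}u_{e_{j+1}},\qquad
b_j=\zeta_j+c_{\bar e_j}\sigma_ju_{\bar e_j},
$$
where the last term is omitted from $a_n$ and from $b_0$. Let $z_j\in X_{v_j}$ be the sum of $\zeta_j$ and both of these extra terms. Then $z_0=a_0$, $z_n=b_n$, and for $1\leq j\leq n$,
$$
z_j=a_j+c_{\bar e_j}\sigma_ju_{\bar e_j},\qquad
z_{j-1}=b_{j-1}+c_{e_j}\tau_ju_{e_j}.
$$
Since $r_e$ is invariant under translation by multiples of $u_e$, the two halves of \eqref{eq:tangent}, applied at $z_j$ and at $z_{j-1}$ respectively, give
\begin{align*}
s_{\bar e_j}(a_j)&\leq\|z_j\|^2-(1-\beta_{\bar e_j})(\tau_j+c_{\bar e_j}\sigma_j)^2+\lambda_{\bar e_j}\tau_j^2,\\
Ks_{e_j}(b_{j-1})&\geq\|z_{j-1}\|^2-\beta_{e_j}^{-1}(\sigma_j+c_{e_j}\tau_j)^2+K\lambda_{e_j}\sigma_j^2 .
\end{align*}
Also, $q(a_0)\leq\|z_0\|^2$ and $Kq'(b_n)\geq\|z_n\|^2$. Each term $\|z_j\|^2$, $0\leq j\leq n$, now appears exactly once on each side. So the left-hand side of \eqref{eq:path} minus its right-hand side is at most $\sum_{j=1}^nD_{e_j}(\sigma_j,\tau_j)$, where
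$$
D_e(\sigma,\tau)=\beta_e^{-1}(\sigma+c_e\tau)^2-K\lambda_e\sigma^2+\lambda_{\bar e}\tau^2-(1-\beta_{\bar e})(\tau+c_{\bar e}\sigma)^2 .
$$
We check that $D_e\leq0$ for every arrow $e$.

If $e$ is positive, we use $(\sigma+c\tau)^2\leq\sigma^2/\delta+c^2\tau^2/(1-\delta)$ to get
\begin{align*}
D_e(\sigma,\tau)&=\frac{(\sigma+c\tau)^2}{1-\delta}-\frac2\delta\,\sigma^2-(1-2\delta)\tau^2\\
&\leq\Bigl(\frac1{1-\delta}-2\Bigr)\frac{\sigma^2}{\delta}+\Bigl(\frac{c^2}{(1-\delta)^2}-(1-2\delta)\Bigr)\tau^2\leq0,
\end{align*}
because $\delta<1/2$ and $c^2\leq(1-2\delta)^2\leq(1-2\delta)(1-\delta)^2$.

If $e$ is negative, we use $\tau^2\leq2(\tau+c\sigma)^2+2\sigma^2$ to get
$$
D_e(\sigma,\tau)=-\frac3\delta\,\sigma^2+\frac\delta2\,\tau^2-\delta(\tau+c\sigma)^2\leq\Bigl(\delta-\frac3\delta\Bigr)\sigma^2\leq0 .
$$
This proves \eqref{eq:key}.
\smallskip

\noindent\emph{Step 4. The space $X'$.}
By \eqref{eq:key}, all the forms $Q_{o,q}$ define the same completion $X'$ of $V$, which is a Hilbertian space. It is separable, since there are countably many vertices and $Q_{v,q}$ coincides with $q$ on $X_v$. The elements of $\Gamma$ extend to automorphisms of $X'$ which permute the forms. Theorem~\ref{thm:completion} gives a $\Gamma$-invariant norm $\|\cdot\|'$ on $X'$, of constant width $K$, such that
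$$
Q_{o,q}\leq\|\cdot\|'^{\,2}\leq KQ_{o,q}\qquad\text{for all $o$ and $q$}.
$$

From now on, let $o$ be the vertex $G$. For $x\in X$ we get $q(x)\leq\|x\|'^{\,2}\leq Kq(x)$ for all $q\in\Q_K(X)$. Taking $q=q^+$ and $q=q^-$ from Definition~\ref{def:cw} shows that $\|x\|'=\|x\|$. The map $P=A^o_o$ is a projection from $V$ onto $X$, and
$$
\|P\xi\|^2=\max_{q\in\Q_K(X)}q(P\xi)\leq\max_{q\in\Q_K(X)}Q_{o,q}(\xi)\leq\|\xi\|'^{\,2}.
$$
So $P$ extends to a norm-one projection on $X'$. If $v\neq o$, the restriction of $P$ to $X_v$ is a composition of one or more operators $R_e$. This gives (b).

To prove (a), put $\xi_i=t_iy_i-cx_i$ and fix $q\in\Q_K(X)$. If $e$ is the positive arrow from $G$ to $t_iG$, then $R_e(t_iy_i)=cx_i$. Hence $A^o_v\xi_i=t_iy_i$ for $v=t_iG$, and $A^o_v\xi_i=0$ for all other vertices $v$, including $o$. The vertices $t_iG$ are distinct, so the vectors $\xi_i$ are pairwise orthogonal for $Q_{o,q}$, with $Q_{o,q}(\xi_i)=\delta$. Thus $X'$ is infinite-dimensional and $\xi_i\to0$ weakly. Given $x,y\in S_X$, choose $i_k\to\infty$ with $x_{i_k}\to x$ and $y_{i_k}\to y$. Then
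$$
t_{i_k}y-cx=t_{i_k}(y-y_{i_k})+\xi_{i_k}+c(x_{i_k}-x)\longrightarrow0\quad\text{weakly}.\qedhere
$$
\end{proof}

\section{The main theorem and further results}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $E\neq\{0\}$ be a separable Banach space isomorphic to a Hilbert space, finite-dimensional or not, and let $0<\eps<1$. There is a Banach space $X$ isomorphic to $\ell_2$ such that:
\begin{enumerate}
\item[(a)] $X$ is weakly $(1-\eps)$-transitive; in particular, the closed convex hull of the orbit of every unit vector contains $(1-\eps)B_X$;
\item[(b)] $E$ is isometric to a one-complemented subspace of $X$;
\item[(c)] $d(X)\leq12\max\{1/\eps,\ d(E)/\sqrt\eps\}$.
\end{enumerate}
Moreover, given a countable group of isometries of $E$, we can choose $X$ so that the action of this group extends to an isometric action on $X$.
\end{theorem}

We first treat spaces of constant width, by iterating Proposition~\ref{prop:step}.

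\begin{proposition}\label{prop:limit}
Let $K>16$ and $0<c\leq1-4/\sqrt K$. Let $X_0\neq\{0\}$ be a separable Banach space of constant width $K$, on which a countable group $G_0$ acts by linear isometries. There are a space $X\supseteq X_0$ of constant width $K$ and isomorphic to $\ell_2$, a norm-one projection $\Pi$ from $X$ onto $X_0$, and an isometric action of $\Gamma=G_0*\F_\infty$ on $X$ extending that of $G_0$, such that:
\begin{enumerate}
\item[(a)] the weak closure of $\Gamma y$ contains $cB_X$ for every $y\in S_X$;
\item[(b)] $\|\Pi\gamma x\|\leq c\|x\|$ for all $x\in X_0$ and $\gamma\in\Gamma\setminus G_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:step} gives spaces $X_0\subseteq X_1\subseteq\cdots$ of constant width $K$, groups $G_{n+1}=G_n*\F_\infty$ acting compatibly on them, and norm-one projections $P_n\colon X_{n+1}\longrightarrow X_n$. Let $X$ be the completion of $\bigcup_nX_n$. It is separable and infinite-dimensional, and it has constant width $K$ by Lemma~\ref{lem:union}. Hence it is isomorphic to $\ell_2$. The group $\Gamma=\bigcup_nG_n\cong G_0*\F_\infty$ acts on $X$ by isometries.

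The operators $P_0P_1\cdots P_n$ are compatible and define a norm-one projection $\Pi$ onto $X_0$. If $\gamma\in G_{n+1}\setminus G_n$ and $x\in X_0$, then $\|\Pi\gamma x\|\leq\|P_n\gamma x\|\leq c\|x\|$. This is (b).

Let $x,y\in S_X$, and take $x_n,y_n\in S_{X_n}$ with $x_n\to x$ and $y_n\to y$. Each $cx_n$ lies in the weak closure of $\Gamma y_n$, and $\|\gamma y-\gamma y_n\|=\|y-y_n\|$ for all $\gamma$. It follows that $cx$ lies in the weak closure of $\Gamma y$. So this closure contains $cS_X$, which is weakly dense in $cB_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0$ be the given group of isometries of $E$, or the trivial group if none is given. Put
$$
\eta=\eps/2,\qquad c=1-\eps/2,\qquad K=\max\{64/\eps^2,\ 20\,d(E)^2/\eps\}.
$$
Then $c\leq1-4/\sqrt K$ and $c(1+\eta)\leq1$. Let $|\cdot|$ be the norm on $E$ given by Corollary~\ref{cor:approx}, and apply Proposition~\ref{prop:limit} to $X_0=(E,|\cdot|)$. We obtain a space $(X,|\cdot|)$ with unit ball $B_0$, a projection $\Pi$ and a group $\Gamma$. If $B_E$ denotes the original unit ball of $E$, then
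$$
B_0\cap E\subseteq B_E\subseteq(1+\eta)B_0 .
$$
Let $B$ be the closed convex hull of $B_0\cup\bigcup_{\gamma\in\Gamma}\gamma B_E$. It is symmetric and $\Gamma$-invariant, and $B_0\subseteq B\subseteq(1+\eta)B_0$. We give $X$ the norm whose unit ball is $B$. Then $d(X)\leq(1+\eta)\sqrt K$, which yields (c).

We claim that $\Pi(B)\subseteq B_E$. Indeed, $\Pi(B_0)=B_0\cap E\subseteq B_E$. If $\gamma\in G_0$, then $\gamma B_E=B_E$. If $\gamma\notin G_0$, Proposition~\ref{prop:limit}.b gives
$$
\Pi(\gamma B_E)\subseteq c(1+\eta)(B_0\cap E)\subseteq B_E .
$$
This proves the claim. As $B_E\subseteq B$, we conclude that $B\cap E=B_E$ and that $\Pi$ is contractive for the new norm. This is (b).

Finally, if $y$ has norm one for the new norm, then $|y|\geq1$. So the weak closure of $\Gamma y$ contains
$$
cB_0\supseteq\frac{c}{1+\eta}\,B\supseteq(1-\eps)B,
$$
which is (a).
\end{proof}

\begin{corollary}\label{cor:quantitative}
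For every $d>4$ there is a weakly $(1-4/d)$-transitive space $X$, isomorphic to $\ell_2$ and of constant width $d^2$, such that $d/9\leq d(X)\leq d$.
\end{corollary}

\begin{proof}
Let $n$ be the integer part of $d^2/10$, so that $n\geq d^2/20$. Recall that $d(\ell_1^n)=\sqrt n$. Corollary~\ref{cor:approx} with $\eta=1$ gives a space $X_0$ of constant width $d^2$ at Banach--Mazur distance at most $2$ from $\ell_1^n$. Then $d(X_0)\geq\sqrt n/2\geq d/9$. Now apply Proposition~\ref{prop:limit} with $G_0$ trivial.
\end{proof}

These examples should be compared with the following classical argument.

\begin{remark}\label{rem:stable}
{\slshape Let $\Gamma\subseteq\Iso(X)$ be a group such that the closed convex hull of $\Gamma y$ contains $\lambda B_X$ for every $y\in S_X$. Then every equivalent $\Gamma$-invariant norm $|\cdot|$ satisfies $\lambda|x|\leq|y|$ for all $x,y\in S_X$.} Indeed, the ball of $|\cdot|$ of radius $|y|$ is closed and convex and contains $\Gamma y$. In particular, $d(X)\leq1/\lambda$ if $\Gamma$ preserves an equivalent Euclidean norm.
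\end{remark}

Thus the isometry group of the space in Theorem~\ref{thm:main} determines its norm up to a scalar and a factor $1/(1-\eps)$. We also obtain non-unitarizable representations with a very strong form of irreducibility.

\begin{corollary}
For every $\eps>0$ there are a non-unitarizable uniformly bounded representation $\pi$ of $\F_\infty$ on $\ell_2$ and an equivalent $\pi$-invariant norm with the following property. For all unit vectors $x,y$ there is $a\in\ell_1(\F_\infty)$ such that
$$
\|a\|_1\leq1+\eps\qquad\text{and}\qquad\sum_\gamma a_\gamma\pi(\gamma)y=x .
$$
\end{corollary}

\begin{proof}
Take the space $X$ and the group $\Gamma=\F_\infty$ from the proof of Corollary~\ref{cor:quantitative}, with $d$ so large that $\lambda=1-4/d$ satisfies $1/\lambda<\min\{1+\eps,d/9\}$. By Remark~\ref{rem:stable}, the representation is not unitarizable. For $y\in S_X$, the operator $a\longmapsto\sum_\gamma a_\gamma\gamma y$ sends the unit ball of $\ell_1(\Gamma)$ onto a set whose closure contains $\lambda B_X$. By the usual successive approximation argument, this set contains the open ball of radius $\lambda$.
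\end{proof}

The spaces of Corollary~\ref{cor:quantitative} are also exactly ``transitive by norm-one isomorphisms'' in the sense of \cite[Remark~2.4]{CDKKLM}. This follows from the tangent ellipsoid argument of \cite{Cabello}, which we recall.

\begin{remark}
{\slshape If $X$ has constant width $K$ and $x,y\in S_X$, there is an automorphism $T$ of $X$ with $Tx=y$, $\|T\|=1$ and $\|T^{-1}\|\leq K$.} Indeed, take $q^+$ at $x$ and $q^-$ at $y$ as in Definition~\ref{def:cw}. Let $T$ be an isometry from the Hilbert space $(X,q^+)$ onto the Hilbert space $(X,Kq^-)$ which sends $x$ to $y$. Then $\|Tz\|^2\leq Kq^-(Tz)=q^+(z)\leq\|z\|^2$, and $\|z\|^2\leq Kq^+(z)=K^2q^-(Tz)\leq K^2\|Tz\|^2$.
\end{remark}

Our last result shows that constant width is not an artefact of the construction: every counterexample to the isometric problem must have it, with the best possible constant. That convex-transitive superreflexive spaces are almost transitive is well known; see \cite{BR,Finet}.

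\begin{proposition}\label{prop:threshold}
Let $X$ be isomorphic to a Hilbert space, and suppose that the closed convex hull of the orbit of every unit vector contains $\lambda B_X$.
\begin{enumerate}
\item[(a)] If $X$ has constant width $K$, then
$$
\inf_{T\in\Iso(X)}\|Ty-x\|^2\leq2K(1-\lambda)\qquad(x,y\in S_X).
$$
\item[(b)] If $\lambda=1$, then $X$ has constant width $d(X)^2$ and is almost transitive.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $q^+$ at $x$ and put $\varphi=q^+(x,\cdot)$, a functional of norm one. For $T\in\Iso(X)$ and $h=Ty-x$,
$$
1\geq q^+(x+h)=1+2\varphi(h)+q^+(h)\geq1+2\bigl(\varphi(Ty)-1\bigr)+K^{-1}\|h\|^2 .
$$
It remains to observe that $\sup_T\varphi(Ty)\geq\lambda$.

(b) Let $K=d(X)^2$. Theorem~\ref{thm:completion}, applied to $\Q_K(X)$, gives an $\Iso(X)$-invariant equivalent norm of constant width $K$. By Remark~\ref{rem:stable}, it is a multiple of the norm of $X$. Now (a) applies.
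\end{proof}

\begin{remark-final}
In Corollary~\ref{cor:quantitative} we have $1-\lambda=4/\sqrt K$. This tends to zero as $K$ grows, but too slowly for Proposition~\ref{prop:threshold}.a to give any approximation in norm. The error has a single source, the parameter $\beta$ in Lemma~\ref{lem:tangent}, which we need because the two tangent ellipsoids at a point are unrelated. We do not know whether a construction of this kind can be carried out with $\lambda=1$ and $K$ fixed. By Proposition~\ref{prop:threshold}.b and an ultrapower, a non-Euclidean example would answer the isometric part of Mazur's problem in the negative.
\end{remark-final}

\end{document}
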